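# Compactness of locally homogeneous spaces under a scalar curvature or volume bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pediconi proved that the locally homogeneous balls with injectivity radius $\pi$ at the centre and $|\sec|\le1$ form a compact set in the pointed $C^{1,\alpha}$ topology. We show that, for $\alpha<1/4$, the sectional curvature bound can be replaced by a lower bound on scalar curvature, or by an upper bound on volume with no curvature assumption. Each of these conditions is also necessary, and the statement fails for $\alpha=1/2$. Under a lower Ricci bound we obtain uniform $C^{1,1}$ estimates, and we determine exactly when the convergence is $C^2$. The higher order version answers a question of Pediconi.

## 1. Introduction

Fix $n\ge2$. A *model of radius* $R\in(0,\infty]$ is a smooth locally homogeneous metric on the ball $B_R\subset\mathbb R^n$ for which the standard coordinates are normal coordinates at $0$. Let $\mathcal M_n$ be the set of models of radius $\pi$, up to pointed isometry. No curvature condition is imposed. By Lemma 2.1, $\mathcal M_n$ parametrizes the local isometry classes of locally homogeneous spaces with conjugate radius at least $\pi$. The *geometric models* of [P1] are the elements of $\mathcal M_n$ with $|\sec|\le1$.

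Models $g_i$ of radii $R_i\to R$ *converge in pointed* $C^{k,\alpha}$ to a model $g_\infty$ of radius $R$ if the following holds. For each $r<R$ and large $i$ there are smooth embeddings $\phi_i:\bar B_r\to B_{R_i}$ fixing $0$, with $\phi_i^*g_i\to g_\infty$ in $C^{k,\alpha}(\bar B_r)$.

### Previous results

Building on Böhm–Lafuente–Simon [BLS], Pediconi [P1] proved three results.

- Every locally homogeneous space with $|\sec|\le1$ has a unique geometric model.
- The set of geometric models is compact in pointed $C^{1,\alpha}$ for $\alpha<1$.
- Bounds on $k$ derivatives of the curvature give subconvergence in $C^{k+1,\alpha}$.

In [P2] he showed that compactness fails in $C^3$. He also showed that, for $s$ large enough, convergence of the curvature and its first $s+1$ derivatives implies $C^{s+2,\alpha}$ convergence. He asked whether $s$ derivatives suffice for $C^{s+2}$ convergence.

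To my knowledge these remain the best compactness results for models; they are the ones used in [KP]. Lebedeva–Nepechiy [LN] proved the qualitative result that locally homogeneous $C^0$ Riemannian manifolds are smooth. Without homogeneity, lower bounds on Ricci curvature and injectivity radius give $C^{0,\alpha}$ precompactness [AC], and this was recently extended to RCD spaces [HZ].

### New results

**Theorem A.** For a family $\mathcal F\subset\mathcal M_n$ the following are equivalent.

- (a) The scalar curvature is bounded below on $\mathcal F$.
- (b) The volume of $(B_1,g)$ is bounded above on $\mathcal F$.
- (c) Every sequence in $\mathcal F$ has a subsequence converging to an element of $\mathcal M_n$ in pointed $C^{1,\alpha}$ for all $\alpha<1/4$.
- (d) The balls $(\bar B_1,g)$, $g\in\mathcal F$, with their unnormalized Riemannian measures, are precompact in the measured Gromov–Hausdorff topology.

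In particular, the subsets $\{\mathrm{scal}\ge-\Lambda\}$ and $\{\mathrm{vol}\,B_1\le V\}$ of $\mathcal M_n$ are compact in pointed $C^{1,\alpha}$ for $\alpha<1/4$.

**Theorem B.** Let $k\ge0$, and let $g_i\in\mathcal M_n$ satisfy $|\nabla^j\mathrm{Rm}(g_i)|\le A$ for $0\le j\le k$. If $k=0$, it suffices to assume $\mathrm{Ric}(g_i)\ge-A$. After passing to a subsequence:

1. $g_i$ converges to some $g_\infty\in\mathcal M_n$ in pointed $C^{k+1,\alpha}$ for all $\alpha<1$, with $\phi_i^*g_i$ bounded in $C^{k+2}(\bar B_r)$ for each $r<\pi$.
2. The convergence holds in pointed $C^{k+2}$ if and only if $|\nabla^k\mathrm{Rm}(g_i)|\to|\nabla^k\mathrm{Rm}(g_\infty)|$.

In part 1 the curvature tensors converge weak-$*$ in $L^\infty$, so bounds on sectional or Ricci curvature pass to the limit. The case $k=0$ therefore contains Pediconi's compactness theorem, with a weaker hypothesis and a stronger conclusion. Part 2 answers his question affirmatively (Corollary 7.1).

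**Theorem C.** Let $n\ge3$ and $\Lambda>0$.

1. There is a sequence in $\mathcal M_n$ with $|\mathrm{scal}|\le\Lambda$ whose Ricci curvature is unbounded above and below, and which has no subsequence converging in pointed $C^{1,1/2}$.
2. The set of geometric models is not compact in pointed $C^2$.

Thus Theorem A cannot be reduced to the case of bounded curvature. I do not know whether it holds for $1/4\le\alpha<1/2$.

The proof of Theorem A first uses Ricci flow to obtain Lipschitz bounds. Two ideas come from [BLS] (see also [L]): controlling a homogeneous flow by its scalar curvature, and turning integral bounds into pointwise ones by homogeneity. The gain beyond Lipschitz comes from the absence of conjugate points. It combines E. Hopf's Riccati argument [H] with a dual form of velocity averaging [DL].

## 2. Models

We use three standard facts. A locally homogeneous space is real analytic. Near each point it carries a transitive local Lie group of isometries [P1, §2.4]. If it is complete and simply connected, it is homogeneous [S].

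**Lemma 2.1.** For each connected locally homogeneous $(M,g)$ there is a number $\mathrm{conj}(g)\in(0,\infty]$ such that $g$ is locally isometric to a model of radius $R$ exactly when $R\le\mathrm{conj}(g)$. This model is unique. If $\sec\le1$, then $\mathrm{conj}(g)\ge\pi$.

*Proof.* Let a Lie group $G$ act locally, transitively and isometrically near $o\in M$. The pullback of $g$ by the orbit map extends to a left-invariant semidefinite tensor $q$ on $G$. Identify $\mathbb R^n=T_oM$ with a complement of the isotropy algebra.

A curve $a(t)$ near the identity with $a^{-1}\dot a=v(t)\in\mathbb R^n$ projects to a geodesic exactly when $\dot v=-(\nabla_vv^*)_o$, where $v^*$ is the Killing field generated by $v$. The right side is orthogonal to $v$, so this system has solutions for all time. Starting it at $a(0)=e$ gives an analytic map $\mathcal E:\mathbb R^n\to G$, $v(0)\mapsto a(1)$.

The tensor $\hat g=\mathcal E^*q$ is analytic on $\mathbb R^n$ and equals $\exp_o^*g$ near $0$. By left invariance it is locally isometric to $g$ wherever it is positive definite. Let $\mathrm{conj}(g)$ be the radius of the largest ball about $0$ on which it is positive definite. For complete $M$ this is the usual conjugate radius.

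The Gauss lemma $\hat g_x(x,\cdot)=\langle x,\cdot\rangle$ persists by analyticity, so this ball is a model. By analyticity again, every model of $g$ is a restriction of $\hat g$, up to $O(n)$.

If $\sec\le1$, Rauch's theorem gives $\hat g_x\ge(\sin|x|/|x|)^2I$ for $|x|<\min(\pi,\mathrm{conj}(g))$. By continuity, $\mathrm{conj}(g)\ge\pi$. ∎

The next lemma is a variant of [BLS, Lemmas 1.3 and 1.4] without curvature bounds.

**Lemma 2.2.** Let $g$ be a model of radius $R$ and $x\in B_R$. Up to a linear isometry, $\exp_x$ is a local isometry $\Phi_x:(B_{R-|x|},g)\to(B_R,g)$. In particular, $x$ has no conjugate point along geodesics of length less than $R-|x|$. If $|x|<R/3$, then $\Phi_x$ is injective on $B_{R-2|x|}$.

*Proof.* Compose $\exp_x$ with the differential of a local isometry taking $0$ to $x$. The resulting map is defined on $B_{R-|x|}$, is analytic, and is isometric near $0$. Hence it is a local isometry.

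Let $|x|<R/3$, and choose $x'$ with $|x'|=|x|$ and $\Phi_x(x')=0$. Construct $\Phi_{x'}$ from the local inverse of $\Phi_x$ at $x'$. Then $\Phi_{x'}\circ\Phi_x$ is analytic on $B_{R-2|x|}$ and is the identity near $x'$. So it is the identity. ∎

Call a tensor field *invariant* if all local isometries of $g$ preserve it. Invariant tensors of a given type form a finite-dimensional space, and each has constant norm. On the cone of invariant metrics the Ricci flow $\partial_tg=-2\,\mathrm{Ric}$ is an ODE. Write $g(t)$ for its solution with $g(0)=g$. It satisfies $\frac d{dt}\mathrm{scal}=2|\mathrm{Ric}|^2$.

If the maximal existence time $T$ is finite, then $\mathrm{scal}\to+\infty$ as $t\to T$. Otherwise $\int_0^T|\mathrm{Ric}|\,dt<\infty$, and $g(t)$ would stay in a compact part of the cone.

The Gap Theorem of [BLS] states that $|\mathrm{Rm}|\le C_n|\mathrm{Ric}|$ on homogeneous spaces. Its proof uses only the geometric model, so it applies to locally homogeneous spaces too. (This also follows from the approximation by homogeneous spaces in [P1, §4].) Hence
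$$\int_0^t|\mathrm{Rm}|^2\,ds\le C_n\big(\mathrm{scal}(g(t))-\mathrm{scal}(g)\big).\tag{2.1}$$

## 3. Lipschitz estimates from the Ricci flow

In this section we assume:

**(H)** $g$ is a model of radius at least $1$, its Ricci flow exists on $[0,1]$, and $\int_0^1|\mathrm{Rm}|^2dt\le E$.

Constants depend only on $n$, $E$ and the number of derivatives involved. By Cauchy–Schwarz,
$$e^{-C\sqrt t}g\le g(t)\le e^{C\sqrt t}g,\tag{3.1}$$
so norms may be taken with respect to any $g(t)$.

Let $\nabla$ be the connection of $g(t)$, and put $N_j(t)=|\nabla^j\mathrm{Rm}|^2$. These functions are constant in space, so Hamilton's evolution equations give
$$N_j'+2N_{j+1}\le C\sum_{a+b=j}(N_aN_bN_j)^{1/2}.\tag{3.2}$$

**Lemma 3.1.** We have $N_0(t)\le CN_0(s)$ for $s\le t$. For every $j$,
$$t^{j+1}N_j\le C,\qquad\int_0^1t^jN_j\,dt\le C.$$

*Proof.* The first claim follows from $N_0'\le CN_0^{1/2}N_0$ and Gronwall's inequality. Integrating it over $s\in[0,t]$ gives $tN_0\le C$.

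Suppose the integral bound is known up to order $j$, and the pointwise bound up to order $\max(j-1,0)$. If $a+b=j$ and $a\le b$, then
$$t^{j+1}(N_aN_bN_j)^{1/2}\le C(t^bN_b)^{1/2}(t^jN_j)^{1/2},$$
which has bounded integral. Multiply (3.2) by $t^{j+1}$ and integrate by parts. This bounds $t^{j+1}N_j$ and $\int_0^1 t^{j+1}N_{j+1}\,dt$. ∎

Let $\bar g=g(1)$, with connection $\bar\nabla$, and put $\Theta(t)=\nabla-\bar\nabla$. Then $\Theta(1)=0$ and $|\nabla^a\dot\Theta|\le CN_{a+1}^{1/2}$. For any tensor $F$,
$$\bar\nabla^jF=\nabla^jF+\sum\bar\nabla^{i_1}\Theta*\cdots*\bar\nabla^{i_m}\Theta*\nabla^aF,\tag{3.3}$$
where $*$ denotes contractions, $m\ge1$ and $i_1+\dots+i_m+m+a=j$.

If $|\bar\nabla^i\Theta|\le Ct^{-(i+1)/2}$ for all $i<j$, then (3.3) gives
$$t^{j/2}|\bar\nabla^jF|\le C\sum_{a\le j}t^{a/2}|\nabla^aF|.\tag{3.4}$$
Taking $F=\dot\Theta$ yields $|\bar\nabla^j\dot\Theta|\le Ct^{-1-j/2}$, which we integrate from $t$ to $1$. By induction (3.4) holds for all $j$, and
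$$|\Theta|\le C|\log t|,\qquad|\bar\nabla^j\Theta|\le Ct^{-j/2}\quad(j\ge1).\tag{3.5}$$

**Lemma 3.2.** For $t\in(0,1]$, the injectivity radius of $g(t)$ at $0$ is at least $c(n,E,t)>0$.

*Proof.* By the curvature bound, the exponential map $e$ of $g(t)$ at $0$ is a local diffeomorphism on a ball of definite radius $\rho$. Curves from $0$ of $g(t)$-length less than $\rho$ lift through $e$. Lifting the straight rays gives a continuous right inverse $\sigma$ of $e$ on $B_{\rho/C}$. Geodesics of $g(t)$ from $0$ of length less than $\rho/C^2$ stay in $B_{\rho/C}$. By uniqueness of lifts, $\sigma\circ e$ is the identity on the ball of radius $\rho/C^2$. ∎

Consequently $\bar g$ has normal coordinates at $0$ on a ball of definite size, in which all derivatives of $\bar g$ are bounded. Call this the *background chart*.

**Lemma 3.3.** Let $F(t)$ be a continuous family of invariant tensors and $J\subset[0,1]$ an interval. Then
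$$\Big|\bar\nabla\int_JF\,dt\Big|^2\le C\int_J\sum_{l=0}^2t^l|\bar\nabla^lF|^2\,dt.$$

*Proof.* In the background chart let $u=\chi F$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. Since $\int_0^\infty|\xi|^2(1+t^2|\xi|^4)^{-1}dt=\pi/2$, Cauchy–Schwarz and Plancherel give
$$\Big\|\partial\int_Ju\,dt\Big\|_2^2\le\frac\pi2\int_J\big(\|u\|_2^2+t^2\|\Delta u\|_2^2\big)dt.$$
Also $|\int_JF|^2\le\int_J|F|^2$. This proves the inequality in the $L^2$ mean over the set $\{\chi=1\}$. Its left side is constant in space. ∎

For a metric in coordinates, with Christoffel symbols $\Gamma$, put $w^k=g^{ij}\Gamma^k_{ij}$.

**Proposition 3.4.** In the background chart, $C^{-1}I\le g\le CI$ and $|\partial g|+|\partial w|\le C$.

*Proof.* Apply Lemma 3.3 to $F=\mathrm{Ric}$, using (3.4) and Lemma 3.1. This gives $|\bar\nabla g(t)|\le C$, and hence $|\Theta(t)|\le C$, for all $t\in[0,1]$.

Let $W^k(t)=g^{ij}(t)\Theta^k_{ij}(t)$. The contracted Bianchi identity gives $g^{ij}\dot\Theta^k_{ij}=0$, so $\dot W^k=2\,\mathrm{Ric}^{ij}\Theta^k_{ij}$. We now have $|\bar\nabla^j\Theta|\le Ct^{-j/2}$ for all $j\ge0$. Therefore
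$$t^l|\bar\nabla^l\dot W|^2\le C\sum_{a\le l}t^aN_a.$$
Since $W(1)=0$, Lemma 3.3 gives $|\bar\nabla W(0)|\le C$. Finally, $w^k=W^k(0)+g^{ij}\bar\Gamma^k_{ij}$. ∎

## 4. A gain of one quarter of a derivative

The next proposition does not assume homogeneity.

**Proposition 4.1.** There are $\delta,C>0$, depending only on $n$, with the following property. Let $g$ be a smooth metric on $B_{10}$ with
$$|g-I|+|\partial g|\le\delta,\qquad|\partial w|\le1.$$
Suppose that no geodesic segment of length at most $5$ contains conjugate points. Then
$$\|\partial g(\cdot+y)-\partial g\|_{L^2(B_{1/2})}\le C|y|^{1/4}\qquad(|y|\le1/4).$$

*Proof.* All constants are independent of $\delta\le1/10$. Fix two nonnegative cutoffs:

- $\chi\in C_c^\infty(B_1)$, equal to $1$ on $B_{3/4}$;
- $\eta\in C_c^\infty(\{1<|v|<2\})$, equal to $1$ for $1.2\le|v|\le1.8$.

*Step 1: Hopf's argument.* Let $\Omega=B_1\times\{1<|v|<2\}\times(1,2)$. For $(x,v,s)\in\Omega$, consider the geodesic with initial data $(x,v)$. Let $U(x,v,s)$ be the map $J(0)\mapsto J'(0)$ on Jacobi fields with $J(-s)=0$. By hypothesis $U$ is well defined and smooth. It is $g$-symmetric.

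Put $u=\operatorname{tr}U$ and
$$Y=v^i\partial_{x^i}-\Gamma^k_{ij}v^iv^j\partial_{v^k}+\partial_s.$$
The Riccati equation gives $Yu+|U|^2+\mathrm{Ric}(v,v)=0$. Integrating against $\Psi\in C_c^\infty(\Omega)$ with Lebesgue measure gives
$$\int\Psi\big(|U|^2+\mathrm{Ric}(v,v)\big)=\int u\,(Y\Psi+\Psi\operatorname{div}Y).\tag{4.1}$$
The coefficients of $Y$ and its divergence are bounded, and $u^2\le n|U|^2$.

Take $\Psi=\zeta^2$ for a fixed cutoff $\zeta$. Since $\mathrm{Ric}=\partial\Gamma+\Gamma*\Gamma$, integration by parts bounds $\int\zeta^2\mathrm{Ric}(v,v)$. Hence
$$\int\zeta^2|U|^2\le C+C\Big(\int\zeta^2|U|^2\Big)^{1/2}.$$
So $U$ is bounded in $L^2$ on each fixed compact subset of $\Omega$.

Now let $\psi(x,v)$ be smooth and supported in $\operatorname{supp}\chi\times\operatorname{supp}\eta$. Applying (4.1) to $\psi$ times a fixed bump function of $s$, we obtain
$$\Big|\iint\psi\,\mathrm{Ric}(v,v)\,dx\,dv\Big|\le C\big(\|\psi\|_\infty+\|v\cdot\partial_x\psi\|_2+\|\partial_v\psi\|_2\big).\tag{4.2}$$

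*Step 2: the test function.* For dyadic $\lambda\ge1$, let $P=P_\lambda$ be a Littlewood–Paley operator with real even symbol supported in $\lambda/2\le|\xi|\le2\lambda$. Put $S=\chi\,\mathrm{Ric}$ and $f=PS$.

Let $m(\sigma)=e^{-\sigma^2}$, and let $M_v$ be the Fourier multiplier with symbol $m(v\cdot\xi/\sqrt\lambda)$. It is convolution with a probability measure on the line $\mathbb Rv$. Choose
$$\psi(x,v)=\chi(x)\,\eta(v)\,(M_vPf)_{ij}(x)\,v^iv^j.$$

The tensor $S$ is a sum of bounded terms and first derivatives of bounded terms. Hence $\|\psi\|_\infty\le C\|P^2S\|_\infty\le C\lambda$.

For a fixed Schwartz function $m_1$ and $|\xi|\ge\lambda/2$,
$$\int_{|v|<2}|m_1(v\cdot\xi/\sqrt\lambda)|^2dv\le C\lambda^{-1/2}.$$
When $v\cdot\partial_x$ or $\partial_v$ acts on $M_vPf$, it replaces $m$ by $\sigma m(\sigma)$ or $m'(\sigma)$, times a factor $O(\sqrt\lambda)$. So Plancherel gives
$$\|v\cdot\partial_x\psi\|_2+\|\partial_v\psi\|_2\le C\lambda^{1/4}\|f\|_2.$$

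The left side of (4.2) equals
$$\iint\eta(v)\,m(v\cdot\xi/\sqrt\lambda)\,|\hat f(\xi)(v,v)|^2\,dv\,d\xi.$$
Write $v=v'+a\xi/|\xi|$ with $v'\perp\xi$. Restrict the integral to $|a|\le\lambda^{-1/2}/10$ and $1.2\le|v'|\le1.7$, where $\eta m\ge1/2$. For fixed $a$, $\hat f(\xi)(v,v)$ is a quadratic polynomial in $v'$ whose leading part is the restriction of $\hat f(\xi)$ to $\xi^\perp$. Its $L^2$ norm on the annulus controls all its coefficients.

Let $\Pi$ be the Fourier multiplier that restricts symmetric forms to $\xi^\perp$. The left side of (4.2) is thus at least $c\lambda^{-1/2}\|\Pi f\|_2^2$. We conclude that
$$\|\Pi f\|_2^2\le C\lambda^{3/2}+C\lambda^{3/4}\|f\|_2.\tag{4.3}$$

*Step 3: ellipticity.* We use the two standard equivalent norms of the Besov space $B^{1/4}_{2,\infty}$:
$$\|F\|_*=\|F\|_2+\sup_y|y|^{-1/4}\|F(\cdot+y)-F\|_2\ \asymp\ \|F\|_2+\sup_\lambda\lambda^{1/4}\|P_\lambda F\|_2.$$
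The first expression shows that $\|aF\|_*\le C\|a\|_{C^{0,1}}\|F\|_*$.

Put $h=\chi(g-I)$ and $Z=\|\partial h\|_*$. This is finite because $h$ is smooth, and it suffices to bound it. The coordinate formula
$$-2\,\mathrm{Ric}_{ij}=g^{ab}\partial_a\partial_bg_{ij}-g_{ik}\partial_jw^k-g_{jk}\partial_iw^k+O(|\partial g|^2)$$
gives
$$-2S=\Delta h+\partial_a\big((g^{ab}-\delta^{ab})\partial_bh\big)+O(1),$$
with the error supported in $B_1$. Hence
$$\|2f+\Delta Ph\|_2\le C\lambda^{3/4}(1+\delta Z),\qquad\|f\|_2\le C\lambda^{3/4}(1+Z).$$
Together with (4.3), this yields
$$\lambda^{-3/4}\|\Pi\Delta Ph\|_2\le C(1+Z)^{1/2}+C\delta Z.\tag{4.4}$$

Next let $(\beta h)_l=\sum_i(\partial_ih_{il}-\frac12\partial_lh_{ii})$. The expression
$$g^{ij}\big(\partial_ig_{jl}-\tfrac12\partial_lg_{ij}\big)=g_{lk}w^k$$
is bounded in $C^{0,1}$. So $\beta h$ is the sum of $(g^{-1}-I)*\partial h$ and a term supported in $B_1$ and bounded in $C^{0,1}$. Thus
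$$\lambda^{1/4}\|P\beta h\|_2\le C+C\delta Z.\tag{4.5}$$

For a complex symmetric matrix $H$ and a real unit vector $e$,
$$|H|\le C\big|H|_{e^\perp}\big|+C\big|He-\tfrac12(\operatorname{tr}H)e\big|,$$
as one sees by taking $e=e_n$. Apply this to $H=\widehat{Ph}(\xi)$ and $e=\xi/|\xi|$. Then (4.4) and (4.5) bound $\lambda^{1/4}\|P\partial h\|_2$, and we get
$$Z\le C(1+Z)^{1/2}+C\delta Z.$$
For small $\delta$ this gives $Z\le C$. ∎

Homogeneity turns this $L^2$ estimate into a Hölder estimate.

**Corollary 4.2.** Under (H), $\|g\|_{C^{1,1/4}}\le C$ on a ball of definite size in the background chart.

*Proof.* Make a linear change of coordinates so that $g(0)=I$, and rescale by a large fixed factor. By Proposition 3.4 and Lemma 2.2, Proposition 4.1 then applies. So the bounded invariant tensor $T=\bar\nabla g$ satisfies
$$\|T(\cdot+y)-T\|_{L^2(B_c)}\le C|y|^{1/4}\qquad(|y|\le c)$$
in the background chart.

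Let $\omega(x,r)^2$ be the mean of $|T(x+y)-T(x)|^2$ over $|y|<r$. For $x,z$ in a smaller ball, the map $\Phi_z\circ\Phi_x^{-1}$ is defined on a neighbourhood of $x$ of definite size and takes $x$ to $z$. It preserves $\bar g$, so it is uniformly bi-Lipschitz with bounded second derivatives. It also preserves $T$. Hence
$$\omega(x,r)\le C\omega(z,Cr)+Cr.$$
Squaring and averaging over $z$ gives $\omega(x,r)\le Cr^{1/4}$ for every such $x$.

Finally, let $|x-x'|=r$. Comparing $T(x)$ and $T(x')$ with the mean of $T$ over $B_r(x)$ gives
$$|T(x)-T(x')|\le C\omega(x,2r)+C\omega(x',2r)\le Cr^{1/4}.\qquad∎$$

## 5. Compactness under a scalar curvature bound

We use the local Cheeger–Gromov theorem (see for example [ST, Appendix B]). Consider pointed manifolds whose $\rho$-balls about the base points are relatively compact. Assume uniform bounds on each $|\nabla^j\mathrm{Rm}|$ and a uniform lower bound on the injectivity radius at the base points. Then a subsequence of the open $\rho$-balls converges smoothly on compact sets, after pulling back by embeddings.

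**Proposition 5.1.** Let $g_i$ be models of radii $R_i\to R\le\infty$ that satisfy (H) with the same $E$. Then a subsequence converges to a model $g_\infty$ of radius $R$ in pointed $C^{1,\alpha}$ for all $\alpha<1/4$, and $\mathrm{scal}(g_i)\to\mathrm{scal}(g_\infty)$. Moreover, the Ricci flow of $g_\infty$ exists on $[0,1]$, and $\phi_i^*g_i(t)\to g_\infty(t)$ smoothly for each $t>0$.

*Proof.* Fix $r<r'<\rho<r''<R$. By (3.1) there is $t_0>0$ such that, for large $i$, the $g_i(t_0)$-ball of radius $\rho$ about $0$ lies in $B_{r''}$ and contains a uniform neighbourhood of $\bar B_{r'}$. By Lemmas 3.1 and 3.2, these balls subconverge smoothly to a pointed manifold $(M_\infty,o)$.

Pull everything back to $M_\infty$. By (3.5) and Arzelà–Ascoli, a subsequence of the flows converges smoothly for $t\in(0,1]$ to a Ricci flow $g_\infty(t)$. The maps $\Phi_x$ carry the estimate of Corollary 4.2 to every point of $B_{r''}$. So we may also assume that $g_i\to g_\infty$ locally in $C^{1,\alpha}$ for all $\alpha<1/4$. By (3.1), $g_\infty(t)\to g_\infty$ uniformly as $t\to0$.

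*The limit is smooth and locally homogeneous.* The maps $\Phi_x$ preserve all $g_i(t)$ and are defined on balls of uniform size, so they subconverge smoothly. Hence the pseudogroup of local diffeomorphisms preserving all $g_\infty(t)$ is transitive. The smooth symmetric $2$-tensors invariant under it form a finite-dimensional space, which is therefore closed under uniform limits.

Thus $g_\infty$ is smooth and locally homogeneous, and $g_\infty(t)\to g_\infty$ smoothly. By ODE uniqueness in this space, $g_\infty(t)$ is the Ricci flow of $g_\infty$.

*The limit contains a model of radius $r'$.* The Christoffel symbols of $g_i$ converge locally uniformly to those of the smooth metric $g_\infty$. So each $g_\infty$-geodesic from $o$ of length less than $r'$ is the limit of the $g_i$-geodesics with the same initial vector. These are minimizing, hence so is their limit. Therefore $\exp_o$ is an embedding on the ball of radius $r'$.

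Now take a diagonal subsequence as $r\to R$. The limits for different $r$ are locally isometric, because their small balls are Gromov–Hausdorff limits of the same sequence. By Lemma 2.1 they are concentric balls in one model of radius $R$.

Finally, $C^1$ convergence of metrics implies convergence of the scalar curvatures as distributions, and these are constants. ∎

We also need a theorem of Bérard-Bergery [BB]: *a homogeneous Riemannian manifold diffeomorphic to $\mathbb R^n$ has nonpositive scalar curvature.*

**Proposition 5.2.** For $\Lambda\ge0$ there is $\tau=\tau(n,\Lambda)\in(0,1]$ with the following property. If $g$ is a model of radius at least $\pi$ with $\mathrm{scal}\ge-\Lambda$, then its Ricci flow exists on $[0,\tau]$ and $\mathrm{scal}(g(\tau))\le1/\tau$. Consequently $\tau^{-1}g$ satisfies (H) with $E=C_n(1+\Lambda)$.

*Proof.* Suppose there is no such $\tau$. The scalar curvature blows up at a finite maximal time, so there are such models $g_i$ and times $\tau_i\to0$ with $\tau_i\,\mathrm{scal}(g_i(\tau_i))=1$.

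By (2.1), the metrics $\tau_i^{-1}g_i$ satisfy (H) uniformly. Their radii tend to infinity. Proposition 5.1 gives a complete limit model with $\mathrm{scal}(g_\infty(1))=1$. Then $g_\infty(1)$ is a homogeneous metric of positive scalar curvature on $\mathbb R^n$, contradicting [BB].

The last statement follows from (2.1). ∎

Propositions 5.1 and 5.2 prove (a)⇒(c) in Theorem A. The implications (c)⇒(d)⇒(b) are immediate. Scalar curvature and $\mathrm{vol}\,B_1$ are continuous under pointed $C^1$ convergence, so the two subsets in Theorem A are closed. It remains to prove (b)⇒(a).

## 6. Compactness under a volume bound

Write $V_g(r)=\mathrm{vol}(B_r,g)$.

**Lemma 6.1.** For $g\in\mathcal M_n$ and $r\le1/2$, we have $V_g(r)\le C_nr^nV_g(1)$.

*Proof.* We use the following theorem of Liokumovich–Lishak–Nabutovsky–Rotman [LLNR]. A compact metric space covered by balls of radii $r_j$ has a continuous map to a simplicial complex of dimension at most $n-1$ whose fibres have diameter at most $C_n(\sum r_j^n)^{1/n}$.

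Let $X=\bar B_{1/2}$. Suppose $f:X\to K$ is a map to such a complex, with fibres of diameter at most $\varepsilon$. We show that $\varepsilon\ge c_n$ by a standard argument of Gromov [G].

By Lemma 2.2, the injectivity radius is at least $1$ at every point of $B_1$. We may take $K$ finite, and subdivide it so that preimages of closed stars have diameter at most $2\varepsilon$. Keep only the closed simplices that meet $f(X)$, together with their faces.

Send each vertex to a point in the preimage of its closed star, and extend over the skeleta by geodesic coning. For small $\varepsilon$ this gives a map $p:K\to B_1$ such that $d(pf(x),x)\le C_n\varepsilon$ and images of simplices have diameter at most $C_n\varepsilon$.

Let $K'$ be the union of the closed simplices meeting $f(\partial X)$. For small $\varepsilon$, $p(K')$ misses $0$, and $pf|_{\partial X}$ is homotopic to the inclusion in $B_1\setminus\{0\}$. So $f_*[\partial X]\ne0$ in $H_{n-1}(K')$. This group injects into $H_{n-1}(K)$ because $\dim K\le n-1$. But $f|_{\partial X}$ extends over $X$, a contradiction. Hence $\varepsilon\ge c_n$.

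It follows that a maximal $2r$-separated subset of $X$ has at least $c_n'r^{-n}$ points. The $r$-balls about these points are disjoint and lie in $B_1$. By Lemma 2.2 each has volume $V_g(r)$. ∎

**Lemma 6.2.** A simply connected homogeneous manifold without conjugate points and with polynomial volume growth is flat.

*Proof.* Split off the Euclidean de Rham factor. The remaining factor $M$ satisfies the same hypotheses and has no nonzero parallel vector field. Suppose $\dim M>0$.

The identity component $G$ of the isometry group of $M$ has polynomial growth. By the theorem of Guivarc'h and Jenkins [Gu, J], all eigenvalues of elements of $\mathrm{Ad}(G)$ have modulus one.

Let $\mathfrak a$ be a minimal nonzero ideal of the Lie algebra of $G$. The group $\mathrm{Ad}(G)|_{\mathfrak a}$ acts irreducibly, so it spans a simple associative algebra. The trace form of this algebra is nondegenerate. Since the group has bounded traces, it is bounded. So it preserves an inner product $(\cdot,\cdot)$ on $\mathfrak a$.

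Regard elements $K\in\mathfrak a$ as Killing fields, and fix $o\in M$. They do not all vanish at $o$, since the action is effective. Scale the inner product so that the quadratic form
$$b(K)=(K,K)-|K(o)|^2$$
is nonnegative with nonzero kernel. For $a\in G$,
$$|K(ao)|^2=(K,K)-b(\mathrm{Ad}_{a^{-1}}K).\tag{6.1}$$

Let $0\ne K\in\ker b$. Then $|K|^2$ is maximal at $o$, so the integral curve of $K$ through $o$ is a geodesic. Along it $\mathrm{Ric}(K,K)$ is constant. This constant is nonpositive, since otherwise Myers' argument produces conjugate points. Bochner's formula
$$\tfrac12\Delta|K|^2=|\nabla K|^2-\mathrm{Ric}(K,K)$$
now forces both $\nabla K$ and $\mathrm{Hess}\,|K|^2$ to vanish at $o$.

Taking $a=\exp(tZ)$ in (6.1) gives $b([Z,K])=0$ for every $Z$. Thus $\ker b$ is an ideal, and $b=0$ by minimality. So $|K|$ is constant. Every point is then a maximum, and the argument above shows that $K$ is parallel. This is a contradiction. ∎

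*Proof of (b)⇒(a).* Suppose $V_{g_i}(1)\le V$ and $\mathrm{scal}(g_i)\to-\infty$. Rescale so that the scalar curvature is $-1$. The radii then tend to infinity.

By Propositions 5.2 and 5.1, a subsequence converges to a complete model $g_\infty$ with scalar curvature $-1$. It is homogeneous and has no conjugate points. Lemma 6.1 gives $V_{g_\infty}(r)\le C_nVr^n$ for all $r$. So $g_\infty$ is flat by Lemma 6.2, a contradiction. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Suppose first that $\mathrm{Ric}(g)\ge-A$. Proposition 5.2 and the monotonicity of scalar curvature bound $\mathrm{scal}(g)$ from above. So $|\mathrm{Ric}|$ is bounded, and the Gap Theorem bounds $|\mathrm{Rm}|$.

After a fixed rescaling we may therefore assume, in all cases, that (H) holds and that $N_j(0)\le C$ for $j\le k$. Pass to the subsequence given by Proposition 5.1. We omit the index $i$ in the estimates.

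*Curvature estimates.* Put $\kappa(j)=\max(j-k,0)$, so that $\kappa(a)+\kappa(b)\le\kappa(a+b)$. We claim that
$$t^{\kappa(j)}N_j\le C,\qquad\int_0^1t^{\kappa(j)}N_{j+1}\,dt\le C.\tag{7.1}$$
Lemma 3.1 gives $N_0\le C$. If (7.1) holds below order $j$, then (3.2) gives, with $\kappa=\kappa(j)$,
$$(t^\kappa N_j)'+2t^\kappa N_{j+1}\le\kappa t^{\kappa-1}N_j+Ct^\kappa N_j+C.\tag{7.2}$$
The first term on the right is absent if $j\le k$. If $j>k$, it has bounded integral by the case $j-1$. Gronwall's inequality proves (7.1).

Now let
$$J_l=\int_0^\varepsilon t^lN_{k+l+1}\,dt,\qquad e(\varepsilon)=|N_k(0)-N_k(\varepsilon)|+\varepsilon.$$
Integrating (7.2) gives $J_0\le Ce(\varepsilon)$, and $2J_l\le lJ_{l-1}+C\varepsilon$ for $l\ge1$. Hence $J_l\le Ce(\varepsilon)$ for $l\le2$.

*Connection estimates.* Suppose $|\bar\nabla^a\Theta|\le Ct^{-\kappa(a)/2}$ for $a<j$. Then (3.3) and (7.1) give
$$|\bar\nabla^j\dot\Theta|\le CN_{j+1}^{1/2}+Ct^{-\kappa(j)/2}\le Ct^{-(\kappa(j)+1)/2}.$$
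Integrating from $t$ to $1$ gives $|\bar\nabla^j\Theta|\le Ct^{-\kappa(j)/2}$. So these inequalities hold for all $j$. In particular,
$$t^l|\bar\nabla^{k+l}\dot\Theta|^2\le Ct^lN_{k+l+1}+C.$$
Lemma 3.3, applied to $F=\bar\nabla^k\dot\Theta$ on $[0,\varepsilon]$, yields
$$\big|\bar\nabla^{k+1}\big(\Theta(0)-\Theta(\varepsilon)\big)\big|^2\le Ce(\varepsilon).\tag{7.3}$$

*Part 1.* Take $\varepsilon=1$. Since $\Theta(1)=0$, all derivatives $\bar\nabla^j\Theta(0)$ with $j\le k+1$ are bounded. As $\bar\nabla g=\Theta(0)*g$ and $\phi_i^*\bar g_i$ converges smoothly, $\phi_i^*g_i$ is bounded in $C^{k+2}(\bar B_r)$. Convergence in $C^{k+1,\alpha}$ follows.

*Part 2.* Necessity is clear. Conversely, suppose that $N_k(0)$ converges to its value for $g_\infty$. The same is true of $N_k(\varepsilon)$ for each $\varepsilon>0$, and the limit flow is smooth at $t=0$. Hence
$$\lim_{\varepsilon\to0}\ \limsup_{i\to\infty}\ e_i(\varepsilon)=0.$$
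After pulling back by $\phi_i$, we have $\Theta_i(\varepsilon)\to\Theta_\infty(\varepsilon)$ smoothly. Also $\Theta_\infty(\varepsilon)\to\Theta_\infty(0)$ smoothly as $\varepsilon\to0$. By (7.3), $\Theta_i(0)\to\Theta_\infty(0)$ in $C^{k+1}$. Therefore $\phi_i^*g_i\to g_\infty$ in $C^{k+2}$. ∎

The *Singer invariant* of a locally homogeneous space is the least $j$ such that the stabilizer of $\mathrm{Rm},\dots,\nabla^j\mathrm{Rm}$ in $\mathfrak{so}(n)$ is the isotropy algebra. Let $\iota$ be its maximum in dimensions at most $n$. The following corollary answers the question posed after Theorem A of [P2].

**Corollary 7.1.** Let $s\ge\iota+2$ and $g_i,g\in\mathcal M_n$. Suppose that $\nabla^j\mathrm{Rm}(g_i)\to\nabla^j\mathrm{Rm}(g)$ for all $j\le s$, in suitable orthonormal frames at $0$. Then $g_i\to g$ in pointed $C^{s+2}$.

*Proof.* By Theorem B, every subsequence has a further subsequence converging in $C^{s+1}$ to some $g_\infty$. In suitable frames, $g_\infty$ and $g$ have the same tensors $\nabla^j\mathrm{Rm}$ for $j\le\iota+1$.

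These tensors determine the algebra of local Killing fields. Indeed, that algebra is contained in the space of pairs $(v,B)\in\mathbb R^n\oplus\mathfrak{so}(n)$ with
$$v\lrcorner\nabla^{j+1}\mathrm{Rm}+B\cdot\nabla^j\mathrm{Rm}=0\qquad(j\le\iota),$$
and a dimension count gives equality. Its bracket is determined by $\mathrm{Rm}$, and it determines the local isometry class [P2, §2]. So $g_\infty=g$ in $\mathcal M_n$.

Part 2 of Theorem B, with $k=s$, now gives $C^{s+2}$ convergence. Since the first subsequence was arbitrary, the whole sequence converges. ∎

## 8. Proof of Theorem C

On $\mathbb R^2\times\mathbb R$ consider
$$g=dz^2+e^{2z}\big\langle(I+\varepsilon Q(\lambda z))\,dx,dx\big\rangle,\qquad Q(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},$$
where $\lambda\to\infty$ and $\varepsilon\lambda\to0$. Translations in $x$ are isometries. So are the maps $(x,z)\mapsto(e^{-s}O_{\lambda s/2}\,x,\ z+s)$, where $O_\theta$ is rotation by $\theta$. Hence $g$ is homogeneous.

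The level sets of $z$ are flat. Their shape operator $L$ depends only on $z$ and satisfies
$$L=I+O(\varepsilon\lambda),\qquad\operatorname{tr}L=2,\qquad\partial_zL=-\tfrac12\varepsilon\lambda^2Q(\lambda z)+O(\varepsilon^2\lambda^2).$$
By the Gauss–Codazzi equations, the horizontal plane has curvature $-\det L$, the Jacobi operator of $\partial_z$ is $-\partial_zL-L^2$, and the mixed components vanish. So the Ricci endomorphism is
$$\mathrm{Ric}=-2I+\tfrac12\varepsilon\lambda^2\big(Q(\lambda z)\oplus0\big)+o(1).\tag{8.1}$$
In particular, $\mathrm{scal}\to-6$.

*Part 1.* Take $\varepsilon=\lambda^{-3/2}$. Then $\mathrm{Ric}$ has eigenvalues $\pm\frac12\lambda^{1/2}+O(1)$, and $|\nabla\mathrm{Ric}|\le C\lambda^{3/2}$.

We first bound the conjugate radius from below. Along a unit speed geodesic,
$$\ddot z=g(L\dot x,\dot x)\ge\tfrac12(1-\dot z^2).$$
So $\dot z$ is monotone, and every interval splits into at most three pieces on each of which $|\dot z|\ge1/2$ or $\ddot z\ge3/8$. Van der Corput's lemma gives
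$$\Big|\int_{t_1}^{t_2}e^{i\lambda z(t)}dt\Big|\le C\lambda^{-1/2}.$$

In the frame $\partial_z,\ e^{-z}\partial_{x^1},\ e^{-z}\partial_{x^2}$ the connection coefficients are bounded. Hence in a parallel orthonormal frame the Jacobi operator of the geodesic is
$$\mathcal R(t)=\lambda^{1/2}\,\mathrm{Re}\big(e^{i\lambda z(t)}b(t)\big)+O(1),\qquad|b|+|b'|\le C.$$
Integration by parts shows that $\mathcal P(t)=\int_0^t\mathcal R$ is uniformly bounded on $[0,1]$. If a field $Y$ vanishes at both ends of $[0,\ell]\subset[0,1]$, its index form is
$$\int_0^\ell\big(|Y'|^2+2\langle\mathcal PY,Y'\rangle\big)dt\ge(1-C\ell)\int_0^\ell|Y'|^2dt.$$
Thus $\mathrm{conj}(g)\ge c$, independently of $\lambda$.

Multiply $g$ by a large fixed constant and take the product with $\mathbb R^{n-3}$. The resulting models $g_\lambda$ lie in $\mathcal M_n$ and have $|\mathrm{scal}|\le\Lambda$.

Suppose a subsequence converged to a model in pointed $C^{1,1/2}$. In the corresponding coordinates,
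$$\mathrm{Ric}(g_\lambda)=\partial A_\lambda+O(1),\qquad\|A_\lambda\|_{C^{0,1/2}}\to0,\qquad|\partial\,\mathrm{Ric}(g_\lambda)|\le C\lambda^{3/2}.$$
Here $A_\lambda$ is linear in the difference between the Christoffel symbols of $g_\lambda$ and those of the limit. Comparing $\mathrm{Ric}$ with its mollification at scale $\sigma/\lambda$ gives
$$|\mathrm{Ric}(g_\lambda)|\le C\sigma\lambda^{1/2}+o(1)(\lambda/\sigma)^{1/2}+C$$
for each fixed $\sigma>0$. For small $\sigma$ this contradicts (8.1).

*Part 2.* Take $\varepsilon=\lambda^{-2}$. The curvature is now bounded, and $g$ converges in $C^1$ to the hyperbolic metric, for which $|\mathrm{Ric}|^2=12$. But (8.1) gives $|\mathrm{Ric}(g)|^2\to12+\frac12$. After a fixed rescaling and a product with $\mathbb R^{n-3}$, we obtain geometric models with no subsequence converging in pointed $C^2$. ∎
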